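# The number of intervals needed to balance a random word

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the letters of a word in $\{-1,1\}^n$ one at a time, so that the removed set always has sum at most $1$ in absolute value and is a union of few intervals. For a uniform word with zero sum, it was known that one interval is not enough, and that $O(\ln n/\ln\ln n)$ intervals suffice with noticeable probability. We prove that the optimal number is $(\ln n)^{1/2+o(1)}$ with high probability. Slightly below this threshold, no order of removal even keeps the sum under $n^{1/2-\varepsilon}$. It follows that, for each fixed $K$, a sum of multilinear branching programs whose vertices read unions of $K$ intervals needs size $2^{\Omega(n^{1/3})}$ to compute a polynomial of full rank. This size becomes quasi-polynomial at $K=(\ln n)^{1/2+o(1)}$.

**Keywords.** Balanced chains, random walks, discrepancy, chaining, multilinear branching programs.

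## 1. Introduction

A *word* is an element $\xi$ of $\{-1,1\}^n$. For $A\subset[n]=\{1,\dots,n\}$, let $\xi(A)=\sum_{x\in A}\xi_x$, and let $\operatorname{comp}(A)$ be the number of maximal intervals of $A$. The word is *balanced* when $\xi([n])=0$.

**Definition 1.1.** An *ordering* is a bijection $T:[n]\to[n]$, where $T(x)$ is the time at which letter $x$ is removed. Its *prefixes* are the sets $C_t=\{x:T(x)\le t\}$.

- (a) The *imbalance* of $T$ is $\max_t|\xi(C_t)|$.
- (b) The *width* of $T$ is $\max_t\operatorname{comp}(C_t)$, and its *mean width* is $\frac1n\sum_t\operatorname{comp}(C_t)$.
- (c) If $\xi$ is balanced, its *balancing width* $W(\xi)$ is the least width of an ordering with imbalance $1$.

A balanced word has a cyclic interval of zero sum of every even length, by the discrete intermediate value theorem. The difficulty is therefore to make such sets nested. We determine the growth exponent of $W(\xi)$ for a typical word. We write $\mathbb P$ for the uniform law on all words, and $\mathbb P_{\rm bal}$ for the uniform law on balanced words when $n$ is even.

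**Background.** Chains of balanced sets govern the rank method of Raz [13] for multilinear computation. Dvir, Malod, Perifel & Yehudayoff [8] used chains of arcs to separate branching programs from formulas. Fabris, Limaye, Srinivasan & Yehudayoff [9] then showed that the size of branching programs of full rank is controlled by the size of set systems containing a balanced chain for every balanced word.

They also studied the systems made of intervals. Through the Fréchet distance between two random walks, they proved that for most words, every ordering of width one has imbalance $n^{\Omega(1)}$. This gave lower bounds for sums of interval programs, extending work of Arvind & Raja [2] and of Chatterjee, Kush, Saraf & Shpilka [4]. In the other direction, their recursion on the zeros of a random walk uses $O(\ln n/\ln\ln n)$ intervals and succeeds for a noticeable fraction of words.

Two recent advances concern neighbouring questions. Set systems of polynomial size with balanced chains exist [16]. For sums of programs of width one, the optimal size is now known to be $2^{\Theta(n^{1/3})}$: see [15] and the account in [16]. To our knowledge, no lower bound for random words was available beyond width one. The preprint [11] even proposes a greedy rule which would give width $O(\ln\ln n)$ and polylogarithmic imbalance. Its analysis treats a letter that has already been inspected as a fresh one, and Theorem 1.3 below shows that such orderings do not exist.

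Chistikov & Vyalyi [5] introduced a related game on Dyck words, where each $+1$ must be removed together with a $-1$ lying to its right. Their upper bound gives $W(\xi)=O(\ln n)$ for every balanced word, after a cyclic shift. Their lower bounds concern specially built words and rely on the left-to-right rule, which is absent here.

**Heuristic discussion.** Let $k$ cursors traverse $k$ blocks of the word at unit speed. The sum of the removed letters is a sum of $k$ random walks, so it fluctuates by $\sqrt{k\rho}$ over a duration $\rho$. During a time window of length $R$, we may advance or delay each cursor by $\rho$. This offers $k$ binary choices against about $R/\rho$ constraints, so the fluctuations at scale $\rho$ should be removable when $R\approx k\rho$.

Each such correction changes the speeds by about $\rho/R\approx1/k$. Changes at different scales add up like martingale increments, so the speeds degenerate after about $k^2$ scales. There are about $\ln n$ scales, which suggests $k\approx\sqrt{\ln n}$. This discussion is not used in the proofs.

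**Strategy and main results.** Our main theorem confirms the exponent.

**Theorem 1.2.** *There is $c>0$ such that for every $\varepsilon>0$, as $n\to\infty$ along even integers,*
$$\mathbb P_{\rm bal}\Big(c\,\frac{\sqrt{\ln n}}{(\ln\ln n)^{7/2}}\le W(\xi)\le(\ln n)^{1/2+\varepsilon}\Big)\longrightarrow1 .$$

We do not determine the factor $(\ln n)^{o(1)}$ between the two bounds.

For the lower bound, we replace the integer number of intervals by a real quantity, the length of the graph of $T$. A curve of finite length is nearly flat at most scales, a principle that we take from Dorronsoro [6] and Jones [10]. At a flat scale, the ordering has too little entropy to cancel the fluctuations of the word. Chaining, in the sense of Dudley [7], turns this into the following estimate.

**Theorem 1.3.** *There is a constant $C$ such that for all $n\ge1$, $K\ge2$ and $D\ge1$, with $\Lambda_K=\exp(CK^2(\ln K)^7)$,*
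$$\mathbb P\big(\text{some ordering has mean width}\le K\text{ and imbalance}\le D\big)\le3\exp\Big(-\frac{n}{\Lambda_KD^2}\Big).$$

For fixed $K$, the exponent $n/D^2$ is the one that the left-to-right ordering already achieves.

For the upper bound, we correct the trajectories of the cursors scale by scale. The main obstacle is that, among polynomially many windows, there are some where all the cursors read atypical letters simultaneously. We avoid them by adding random shifts, which are selected several scales in advance with the local lemma.

**Theorem 1.4.** *For every integer $q\ge20$, as $n\to\infty$ along even integers,*
$$\mathbb P_{\rm bal}\big(W(\xi)\le13\,\lceil(\ln n)^{1/(2q-29)}\rceil^{\,q}\big)\longrightarrow1.$$

Theorem 1.2 follows from Theorem 1.4 with $q$ large, and from Theorem 1.3 with $D=1$, using $\mathbb P_{\rm bal}\le C\sqrt n\,\mathbb P$.

We finish with the algebraic consequence. A *program* is a directed acyclic graph with a source and a sink, whose vertices $v$ carry sets $X_v\subset[n]$, equal to $\emptyset$ at the source and $[n]$ at the sink. Each edge adds one new element $i$ to the set and is labelled by an affine function of a variable $z_i$. The program computes the sum, over source-to-sink paths, of the products of the labels. Its *size* is its number of vertices. It is a *$K$-interval program* if, for some order on $[n]$, each $X_v$ is a union of at most $K$ intervals.

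A multilinear polynomial has *full rank* if, for every balanced $\xi$, the following matrix has rank $2^{n/2}$. Its rows are indexed by the monomials in $\{z_i:\xi_i=1\}$, its columns by the monomials in $\{z_i:\xi_i=-1\}$, and its entries are the coefficients of the products.

**Corollary 1.5.** *Let $n$ be even. In the sums below, each program may use its own order.*

- (i) *Over any field, a sum of $K$-interval programs, $K\ge2$, that computes a polynomial of full rank has total size at least $c\,n^{-1/2}\,2^{(n/\Lambda_K)^{1/3}}$, where $c>0$ is universal.*
- (ii) *Over an infinite field, for $\varepsilon>0$, $n$ large and $K=\lceil(\ln n)^{1/2+\varepsilon}\rceil$, some sum of $K$-interval programs of total size $n^{2K+O(1)}$ computes a polynomial of full rank.*

Thus the exponent $1/3$ persists for every fixed $K$, and indeed up to $K=(\ln n)^{1/2-\varepsilon}$.

**Organisation of paper.** Section 2 collects standard tools. Section 3 bounds the entropy of orderings, and Section 4 deduces Theorem 1.3. Section 5 defines the trajectories of the cursors. Section 6 corrects them in a single window, and Section 7 assembles these corrections to prove Theorem 1.4. Corollary 1.5 is proved in Section 8.

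## 2. Framework and preliminary tools

The letters $C,c$ denote positive constants that may change from line to line. The symbol $\|\cdot\|$ is a Hilbert norm or the associated operator norm. The local limit theorem gives, for any event $E$,
$$\mathbb P_{\rm bal}(E)\le C\sqrt n\,\mathbb P(E),\qquad \mathbb P_{\rm bal}(E)\le C\,\mathbb P(E)\ \text{ if $E$ depends on at most $2n/3$ letters.}\tag{2.1}$$

We use Hoeffding's inequality and the facts below, in which $u\ge0$ and $\xi$ has law $\mathbb P$. See [3] for (T1)–(T3), [14] for (T4) and [1] for (T5).

- **(T1)** If $\mathcal F\subset\mathbb R^n$ consists of vectors of norm at most $\sigma$ and $Z=\sup_{\mathcal F}\langle\xi,f\rangle$, then $\mathbb P(Z\ge\mathbb EZ+u)\le e^{-u^2/8\sigma^2}$ and $\mathbb EZ\le\sigma\sqrt{2\ln\#\mathcal F}$. In particular, if $X=\sum_x\xi_x\kappa_x$ takes values in a Hilbert space and has covariance operator $\mathcal C$, then $\mathbb P(\|X\|>\sqrt{\operatorname{tr}\mathcal C}+u\sqrt{\|\mathcal C\|})\le e^{-u^2/8}$.
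- **(T2)** Independent centred Hilbert-valued variables with $\|Y_i\|\le c_i$ satisfy $\|\sum Y_i\|\le(1+u)(\sum c_i^2)^{1/2}$, except with probability $e^{-u^2/2}$.
- **(T3)** Independent variables in $[0,M]$ with total mean at most $\mu$ have sum at most $3\mu$, except with probability $e^{-\mu/M}$.
- **(T4)** (Rudelson) For vectors $y_1,\dots,y_P$ in a Hilbert space, $P\ge2$,
$$\mathbb E\Big\|\sum_p\xi_p\,y_p\otimes y_p\Big\|\le C\sqrt{\ln P}\,\max_p\|y_p\|\,\Big\|\sum_py_p\otimes y_p\Big\|^{1/2}.$$
- **(T5)** (Local lemma) Suppose that each of finitely many events has probability at most $p$ and is independent of the family of all but $\Delta$ of the others. If $ep(\Delta+1)\le1$, then with positive probability none occurs.

We also use Schur's test: a kernel bounded by $M$ and vanishing for $|t-t'|>r$ defines an operator of norm at most $2Mr$ on $L^2(\mathbb R)$.

For $f:[n]\to\mathbb R$, set $\operatorname{TV}(f)=\sum_{x<n}|f(x+1)-f(x)|$.

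**Lemma 2.1.** *Let $r\le n$ be a power of $2$ and $V\ge1$. Let $\mathcal F$ be a set of functions $f:[n]\to[-2,2]$ with $\|f\|\le\sigma$ and $\operatorname{TV}(f)\le V$. Then*
$$\mathbb E\sup_{f\in\mathcal F}\langle\xi,f\rangle\le C\sigma\sqrt{n/r}+C(nr)^{1/4}V^{3/4}.$$

*Proof.* Extend $\xi$ and $f$ by zeros to a length divisible by $r$. The projection of $\xi$ onto the functions that are constant on blocks of length $r$ has mean square norm at most $\lceil n/r\rceil$. This gives the first term.

The orthogonal complement is spanned by the normalized Haar functions $e_I$ with $|I|=r'\in\{2,4,\dots,r\}$. We have $|\langle f,e_I\rangle|\le\sqrt{r'}\operatorname{osc}_If$. These oscillations are at most $4$, and for fixed $r'$ they sum to at most $V+2$. Also $\mathbb E\langle\xi,e_I\rangle^4\le3$. By Hölder's inequality with exponents $4$ and $4/3$, level $r'$ contributes at most $C(n/r')^{1/4}\sqrt{r'}\,V^{3/4}$. We conclude by summing over $r'$. ∎

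**Lemma 2.2.** *If a balanced word has an ordering of width $w$ and imbalance $D$, then $W(\xi)\le w+D+1$.*

*Proof.* List alternately the letters $+1$ and the letters $-1$, each kind in the given order. This new ordering has imbalance $1$. Let $C'$ be one of its prefixes, and let $C_t$ be the smallest old prefix containing $C'$. The last letter of $C_t$ belongs to $C'$, so $C_t$ and $C'$ contain the same letters of that sign. Hence $\#(C_t\setminus C')\le D+1$. ∎

## 3. The entropy of orderings with few intervals

We fix a small constant $c_1$, chosen in Section 4, and set
$$h=\lceil10\log_2K\rceil,\qquad\kappa=\frac{c_1}{Kh^3}.$$
It suffices to prove Theorem 1.3 for $K$ larger than a constant. We may thus assume $2^{-h}\le\kappa\le1$.

Let $\mathcal T$ be the set of orderings with mean width at most $K$. The quantity $|T(x+1)-T(x)|$ counts the prefixes that separate $x$ from $x+1$, so
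$$\operatorname{TV}(T)\le2Kn\qquad\text{for all }T\in\mathcal T.\tag{3.1}$$
Complete the graph of $x\in(0,n]\mapsto T(\lceil x\rceil)/K$ by vertical segments. By (3.1), this staircase has length at most $3n$. Let $n'\in[3n,6n)$ be a power of $2$. We denote by $\gamma_T:[0,n']\to\mathbb R^2$ the arclength parametrization of the staircase, kept constant after its end.

**Lemma 3.1.** *For $T,\tilde T\in\mathcal T$, we have $\sum_x|T(x)-\tilde T(x)|\le2K\int_0^{n'}|\gamma_T-\gamma_{\tilde T}|$.*

*Proof.* Write $\gamma_T=(x,y)$ and $\gamma_{\tilde T}=(\tilde x,\tilde y)$. Let $\Psi$ be a primitive of the sign of $(T-\tilde T)(\lceil\cdot\rceil)$. The functions $x$ and $\tilde x$ agree at both ends of $[0,n']$. Integrating by parts, we get
$$\frac1K\sum|T-\tilde T|=\int y\,d\Psi(x)-\int\tilde y\,d\Psi(\tilde x)=\int(y-\tilde y)\,d\Psi(x)-\int(\Psi(x)-\Psi(\tilde x))\,d\tilde y.$$
The functions $\Psi$, $x$ and $\tilde y$ are $1$-Lipschitz, which gives the bound. ∎

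For $\ell\le n'$ of the form $2^m$ with $m\in\mathbb Z$, let $\gamma_{T,\ell}$ be the linear interpolation of $\gamma_T$ at the multiples of $\ell$. Set
$$e_T(\ell)=\frac1{n'}\int_0^{n'}|\gamma_{T,\ell/2}'-\gamma_{T,\ell}'|^2.$$
The derivatives $\gamma'_{T,\ell}$ are the dyadic conditional expectations of $\gamma_T'$. Therefore
$$\sum_\ell e_T(\ell)\le1.\tag{3.2}$$
Given a power of two $\ell_0\le n$, we write $\ell_i=2^{-i}\ell_0$. We let $\mathcal T(\ell_0)$ be the set of $T\in\mathcal T$ such that $\sum_{i=0}^{2h-1}e_T(\ell_i)\le\kappa^2$.

**Proposition 3.2.** *For each $0\le i\le h$, there is a map $T\mapsto T_i$ from $\mathcal T(\ell_0)$ to itself which takes at most $\exp(Chn/\ell_i)$ values and satisfies*
$$\sum_x|T(x)-T_i(x)|\le CK\kappa\ell_in.$$
*The constant $C$ is universal.*

*Proof.* The function $\gamma_{T,\ell/2}-\gamma_{T,\ell}$ vanishes at the multiples of $\ell$, so its mean modulus is at most $\ell\sqrt{e_T(\ell)}$. Moreover $|\gamma_T-\gamma_{T,\ell}|\le\ell$. For $T\in\mathcal T(\ell_0)$, it follows that
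$$\frac1{n'}\int|\gamma_T-\gamma_{T,\ell_i}|\le\kappa\sum_{m=i}^{2h-1}\ell_m+\ell_{2h}\le3\kappa\ell_i.$$
Define the *code* of $T$ as the sequence of points $\gamma_T(a\ell_i)$, rounded to the lattice $\kappa\ell_i\mathbb Z^2$. The first point has at most $Cn/(\kappa\ell_i)$ possible values. Each later point has at most $C/\kappa^2$ values given the previous one. Since $1/\kappa\le2^h$, there are at most $\exp(Chn/\ell_i)$ codes.

Choose one element of $\mathcal T(\ell_0)$ for each code that occurs, and let $T_i$ be the one with the code of $T$. The two interpolations are within $2\kappa\ell_i$ of each other, so $\int|\gamma_T-\gamma_{T_i}|\le8\kappa\ell_in'$. Lemma 3.1 concludes. ∎

## 4. Proof of Theorem 1.3

We first treat a single flat scale. Set $\rho=\ell_0/(C_1h)$, where $C_1$ is a large universal constant.

**Proposition 4.1.** *Suppose that $C_1$ is large, that $c_1$ is small given $C_1$, and that $K$ is large given both. If $\rho\ge K^4D^2$, then*
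$$\mathbb P\big(\text{some }T\in\mathcal T(\ell_0)\text{ has imbalance}\le D\big)\le2e^{-cn/\rho}.$$

*Proof.* Let $M=\lfloor n/\rho\rfloor$. For $0\le a<M$, let $\psi_a$ be the tent function of height $1$ on $[a\rho,(a+1)\rho]$, and set
$$Y_a(T)=\sum_x\xi_x\psi_a(T(x)).$$
If $T$ has imbalance at most $D$, summation by parts gives $|Y_a(T)|\le2D$.

For a fixed ordering, the $Y_a(T)$ are independent with variances of order $\rho$. By the Paley–Zygmund inequality, $\mathbb E\exp(-|Y_a(T)|/\sqrt\rho)\le e^{-2c_0}$ for some universal $c_0>0$. Hence $\sum_a|Y_a(T)|\ge c_0M\sqrt\rho$, except with probability $e^{-c_0M}$.

The map $T\mapsto T_0$ takes at most $\exp(Cn/(C_1\rho))$ values. We choose $C_1$ so that this is at most $e^{c_0M/2}$. Then, except with probability $e^{-c_0M/2}$,
$$\sum_a|Y_a(T_0)|\ge c_0M\sqrt\rho\qquad\text{for all }T\in\mathcal T(\ell_0).\tag{4.1}$$

For $s\in\{-1,1\}^M$, set $\Phi_s=\sum_as_a\psi_a$. This function is bounded by $1$ and is $(2/\rho)$-Lipschitz. Define
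$$Z=\max_{s,\ T\in\mathcal T(\ell_0)}\langle\xi,\Phi_s\circ T_0-\Phi_s\circ T\rangle.$$
Suppose that (4.1) holds and that some $T\in\mathcal T(\ell_0)$ has imbalance at most $D$. Taking for $s_a$ the sign of $Y_a(T_0)$, we get
$$Z\ge M(c_0\sqrt\rho-2D)\ge\frac{c_0n}{4\sqrt\rho}.\tag{4.2}$$

We now bound $\mathbb EZ$ by chaining along $T_0,T_1,\dots,T_h,T$. Proposition 3.2 gives
$$\|\Phi_s\circ T_i-\Phi_s\circ T\|^2\le\frac4\rho\sum_x|T_i(x)-T(x)|\le\frac{CK\kappa\ell_in}\rho.$$
For $1\le i\le h$, the vector $\Phi_s\circ T_{i-1}-\Phi_s\circ T_i$ takes at most $\exp(Chn/\ell_i)$ values, because $M\le C_1hn/\ell_i$. By (T1), this link contributes at most $C\sqrt{K\kappa h}\;n/\sqrt\rho$. The $h$ links together contribute at most $C\sqrt{c_1}\,n/\sqrt\rho$.

The last link $f=\Phi_s\circ T_h-\Phi_s\circ T$ satisfies $\|f\|^2\le CnK^{-9}$, and $\operatorname{TV}(f)\le8Kn/\rho$ by (3.1). We apply Lemma 2.1 with $r$ the largest power of two not exceeding $\rho/K^4$. The contribution is at most $CK^{-1/4}n/\sqrt\rho$.

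For $c_1$ small and then $K$ large, we obtain $\mathbb EZ\le c_0n/(8\sqrt\rho)$. All the vectors defining $Z$ have norm at most $2\sqrt n$. By (T1), the event (4.2) has probability at most $e^{-cn/\rho}$. ∎

*Proof of Theorem 1.3.* Let $\ell_*$ be the least power of two that is at least $K^5D^2$. Consider the scales $\ell_0=\ell_*4^{hu}$ for $0\le u<\lceil\kappa^{-2}\rceil$. They all satisfy $\rho\ge K^4D^2$. Since $h\kappa^{-2}\le CK^2(\ln K)^7$, they are all at most $K^{-10}\Lambda_KD^2$ when the constant in $\Lambda_K$ is large enough.

We may assume $n\ge\Lambda_KD^2$, since the claimed bound otherwise exceeds $1$. The ranges of scales that define the sets $\mathcal T(\ell_0)$ are disjoint, so (3.2) shows that these sets cover $\mathcal T$. By Proposition 4.1, the probability to be bounded is at most
$$2\lceil\kappa^{-2}\rceil\exp\Big(-\frac{cK^{10}n}{\Lambda_KD^2}\Big)\le\exp\Big(-\frac n{\Lambda_KD^2}\Big).\qquad∎$$

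## 5. Schedules and their speeds

### 5.1. Parameters

In Sections 5–7, the integer $q\ge20$ is fixed, constants may depend on $q$, and $n$ is large. We set
$$b=q-14,\quad B=\lceil(\ln n)^{1/(2b-1)}\rceil,\quad k=B^q,\quad N=n/k,\quad L=8q,\quad Q=k^6.$$
Step $j\ge2$ of the construction uses the lengths
$$\rho_j=NB^{-j},\qquad\delta_j=\rho_j/B^2,\qquad R_j=\min(N/B,B^b\rho_j),\qquad R_j'=\min(N,k^2\rho_j).$$
The last step $J$ is the largest $j$ with $\delta_j\ge1$. We write $\varepsilon_j=\rho_j/R_j=\max(B^{1-j},B^{-b})$ and $\beta_j=\delta_j/R_j$. The ratios $N/R_j$ and $N/R'_j$ are integers, and
$$J\le\ln n\le B^{2b-1},\qquad B^3\le R_j/\delta_j\le k/B^{12},\qquad R'_j\ge BR_j.\tag{5.1}$$

Cut the word into $k$ consecutive blocks of lengths $N_i\in\{\lfloor N\rfloor,\lceil N\rceil\}$. Extend block $i$ periodically to a sequence $(\xi_i(m))_{m\in\mathbb Z}$. Let $S_i$ be the continuous function with $S_i(0)=0$ and slope $\xi_i(m)$ on $[m-1,m]$. We call the indices $i\in[k]$ *cursors*, and we split them once and for all into $B$ *teams* of size $k/B$.

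A *schedule* is a family $x=(x_i)_{i\in[k]}$ of increasing diffeomorphisms of $\mathbb R$ with $x_i(t+N)=x_i(t)+N_i$. We associate with it
$$\lambda_i=\ln x_i',\qquad f_i=S_i\circ x_i,\qquad F=\sum_if_i.$$
When $\xi$ is balanced, $F$ is $N$-periodic. Our aim is to make $F$ small, as measured by
$$\|F\|_R^2=\sup_{t}\frac1R\int_t^{t+R}F^2.$$

### 5.2. Steering and shaking

Fix smooth functions $\chi,\varphi:\mathbb R\to[0,1]$. We require that $\chi$ is supported in $[-1,1]$ with $\sum_{a\in\mathbb Z}\chi(\cdot-a)=1$. We require that $\varphi$ is supported in $[-3,3]$ and equals $1$ on $[-2,2]$.

**Definition 5.1.** Start from $x_i^{(2)}(t)=N_it/N$. Step $j$ produces $x_i^{(j+1)}=x^{(j)}_i\circ w_{j,i}\circ\pi_{j,i}$, where
$$w_{j,i}(t)=t+\delta_j\sum_{a\in\mathbb Z}\sigma_{i,a}\,\varphi(t/R_j-a),\qquad\pi_{j,i}(t)=t+\sum_{c\in\mathbb Z}r_{i,c}\,\chi(t/R_j'-c).$$
The *windows* $a$ are read modulo $N/R_j$, and the *nodes* $c$ modulo $N/R_j'$. A schedule obtained in this way is *legal* if the following rules are obeyed at every step.

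- (a) *Steering.* Each window selects at most one team, and distinct windows at cyclic distance at most $6$ select different teams. In the team selected by $a$, sort the cursors with $|\lambda_i(aR_j)|\le1$ by the value of $\lambda_i(aR_j)$, breaking ties by index. Match them in consecutive *pairs*, dropping the last one if needed. In each pair, one cursor has $\sigma_{i,a}=1$ and the other has $\sigma_{i,a}=-1$. All other $\sigma_{i,a}$ vanish.
- (b) *Shaking.* Each $r_{i,c}$ is the sum of two elements of the grid $\{\rho_j(\frac m{Qn}-\frac12):0\le m<Qn\}$.

A shake is *random* when all these grid elements are independent and uniform.

Legality does not depend on the word. The next lemma holds at all times $t$, and this is the purpose of the pairing.

**Lemma 5.2.** *Every legal schedule $x^{(j)}$, $2\le j\le J+1$, has the following properties.*

- (i) *Each $\lambda_i$ is $(\eta_j/R_j)$-Lipschitz, where $\eta_j\le CB^{-3}$ for all $j$ and $\eta_j\le B^{-b}$ for $j\ge2q$.*
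- (ii) $|\lambda_i(t)|\le2$ *for all $i$ and $t$.*
- (iii) $\sum_i\lambda_i(t)^2\le Ck/B$ *for all $t$.*

*Proof.* We drop the indices of $w$ and $\pi$. By (5.1),
$$|w'-1|\le C\beta_j,\qquad|\pi'-1|\le C\rho_j/R_j'\le C\varepsilon_j,\qquad|w''|+|\pi''|\le C\beta_j/R_j.$$
The new log-speed is $\lambda_i\circ w\circ\pi+(\ln w')\circ\pi+\ln\pi'$. We may thus take $\eta_2=0$ and
$$\eta_{j+1}=\frac{R_{j+1}}{R_j}(1+C\varepsilon_j)(\eta_j+C\beta_j).$$
For $j\le b$, we have $R_{j+1}=R_j$, while $\varepsilon_j$ and $\beta_j$ decrease geometrically from $B^{-1}$ and $B^{-3}$. For $j>b$, we have $\eta_{j+1}\le\frac2B(\eta_j+CB^{-b-2})$. This proves (i).

Steering modifies $\lambda_i$ only in windows where $|\lambda_i|\le1+C\eta_j$, and it leaves $|\lambda_i|\le3/2$ there. Shaking increases $\sup|\lambda_i|$ by at most $C\rho_j/R_j'$. These amounts sum to at most $C(B^{-2}+J/k^2)\le CB^{-2}$, which proves (ii).

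For (iii), consider a cursor steered in window $a$. At a time $t$ in that window, its log-speed changes by
$$\sigma_{i,a}\beta_j\varphi'(t/R_j-a)+O(\beta_j\eta_j+\beta_j^2).$$
Moreover $\lambda_i(t)=\lambda_i(aR_j)+O(\eta_j)$. The pairs are consecutive in the sorted list, so $|\sum_i\sigma_{i,a}\lambda_i(aR_j)|\le2$. Steering therefore increases $\sum_i\lambda_i(t)^2$ by at most $C\beta_j+Ck\beta_j(\eta_j+\beta_j)$.

Shaking changes each log-speed by at most $C\varepsilon_j(\eta_j+\beta_j)+C\rho_j/R_j'$. The total increase during step $j$ is thus at most
$$C\beta_j+Ck\varepsilon_j(\eta_j+\varepsilon_j)+Ck\rho_j/R_j'.$$
This is at most $Ck/B^2$ for $j<2q$, and at most $C(B^{-b-2}+kB^{-2b}+1/k)$ for $j\ge2q$. Summing with $J\le B^{2b-1}$ gives (iii). ∎

We say that a team is *exhausted* in window $a$ if fewer than half of its cursors satisfy $|\lambda_i(aR_j)|\le1$. By (iii), at most $C$ teams are exhausted in any given window.

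## 6. Cancelling the imbalance in one window

In this section we fix a legal schedule $x^{(j)}$ with $j\le J$, a window $a$, and a team that is not exhausted there. We omit the index $j$, and we write $d=R/\delta$ and $\varphi_a=\varphi(\cdot/R-a)$. Norms are those of $L^2(\mathbb R)$.

Rule (a) of Definition 5.1 forms $P$ pairs in the team, with $k/(5B)\le P\le k/B$. For a paired cursor $i$, set
$$g_i(t)=\tfrac12\big[f_i(t+\delta\varphi_a(t))-f_i(t-\delta\varphi_a(t))\big],\qquad h_i(t)=\tfrac12\big[f_i(t+\delta\varphi_a(t))+f_i(t-\delta\varphi_a(t))\big]-f_i(t).$$
Let $H=\sum h_i$, and let $G_p=g_i-g_{i'}$ for each pair $p=(i,i')$. Steering with $\sigma_{i,a}=s_p=-\sigma_{i',a}$ adds to $F$ the function
$$D_a=H+\sum_ps_pG_p,$$
together with its translates by $N\mathbb Z$.

For a set $\Sigma$ of pairs, let $\mathcal G_\Sigma=\sum_{p\in\Sigma}G_p\otimes G_p$. Let $\mathcal G$ be the sum over all pairs, and let $\mathcal C=\mathbb E\,\mathcal G$, the expectation being over the word with the schedule fixed. Finally, set
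$$\mu=\delta^2\sum_{i\text{ paired}}x_i'(aR),\qquad\text{so that}\qquad cP\delta^2\le\mu\le CP\delta^2.$$

We need the kernel of $\mathcal C$. We have $g_i(t)=\sum_m\xi_i(m)\kappa_t(m)$, where $2\kappa_t(m)$ is the length of
$$[m-1,m]\cap[x_i(t-\delta\varphi_a(t)),\,x_i(t+\delta\varphi_a(t))].$$
The letters involved are distinct, because $R\le N/B$. So the covariance kernel of $g_i$ is $c_i(t,t')=\sum_m\kappa_t(m)\kappa_{t'}(m)$. It lies in $[0,C\delta]$ and vanishes for $|t-t'|>C\delta$. Hence
$$\text{the covariance of each }G_p\text{ has norm}\le C\delta^2\text{ and trace}\le Cd\delta^2.\tag{6.1}$$
In particular $\|\mathcal C\|\le C\mu$.

Now let $|t'-aR|\le R$. Then $\varphi_a=1$ near $t'$, so $\int\kappa_t(m)\,dt=\delta$ whenever $\kappa_{t'}(m)>0$. Also $\sum_m\kappa_{t'}(m)=\delta x_i'(aR)(1+O(\eta))$. The kernel $\mathsf c=\sum_ic_i$ of $\mathcal C$ therefore satisfies
$$\int\mathsf c(t,t')\,dt=\mu\,(1+O(B^{-3}))\qquad\text{for }|t'-aR|\le R.\tag{6.2}$$

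**Definition 6.1.** The team is *sound* in window $a$ if

- (a) $\|\mathcal G-\mathcal C\|\le\mu/B^2$;
- (b) $\|\mathcal G_\Sigma\|\le\mu/B^2$ for every set $\Sigma$ of at most $B^8d$ pairs;
- (c) $\|H\|^2+\sum_p\|G_p\|^2\le kR\delta$.

By convention, exhausted teams are also called sound.

**Lemma 6.2.** *For a fixed legal schedule, window and team, the team is sound with $\mathbb P$-probability at least $99/100$.*

*Proof.* The $G_p$ are independent. By (6.1) and (T1), $\mathbb E\max_p\|G_p\|^2\le C\delta^2(d+\ln k)\le Cd\delta^2$. Set $\Delta=\mathbb E\|\mathcal G-\mathcal C\|$. Symmetrization, (T4) and the Cauchy–Schwarz inequality give
$$\Delta\le C\delta\sqrt{d\ln k}\,(\Delta+\|\mathcal C\|)^{1/2}.$$
Since $d/P\le5B^{-11}$, it follows that $\Delta\le\mu B^{-5}$. Thus (a) fails with probability at most $B^{-3}$.

For (b), note that $\|\mathcal G_\Sigma\|$ is the maximum of $\|\sum\theta_pG_p\|^2$ over unit vectors $\theta$ supported on $\Sigma$. Let $s=B^8d\le P$. There are at most $k^s$ sets $\Sigma$ of size $s$, and the unit sphere of each has a $\frac12$-net of size $5^s$. For fixed $\theta$, the covariance of $\sum\theta_pG_p$ obeys (6.1). By (T1) and a union bound, with probability at least $1-1/B$ all these norms satisfy
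$$\|\mathcal G_\Sigma\|\le C\delta^2s\ln k\le C\delta^2kB^{-4}\ln k\le\mu/B^2.$$

Finally, the $h_i$ are independent and centred with $\mathbb E\|h_i\|^2\le CR\delta$. The left-hand side of (c) thus has mean at most $CkR\delta/B$, and Markov's inequality applies. ∎

We next describe the average effect of a random shake. Replace the grid variables of Definition 5.1 (b) by uniform variables on $[-\rho/2,\rho/2]$. Let $p_t$ be the resulting density of $\pi_{j,i}(t)-t$, which does not depend on $i$. At each time $t$, some node has coefficient at least $1/2$. So $p_t$ is supported in $[-\rho,\rho]$, bounded by $2/\rho$, and $(4/\rho^2)$-Lipschitz. The operator
$$\mathsf Af(t)=\int f(t')\,p_t(t'-t)\,dt'$$
has norm at most $4$ by Schur's test.

We introduce the tolerance $\tau_j=B^2\sqrt{k\rho_j}$ and the local error $u_a=\chi(\cdot/R-a)F$.

**Proposition 6.3.** *Assume that the team is sound and not exhausted in window $a$, and that $\|F\|_R\le\tau$. Then there are signs $s_p$ such that*
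$$\|\mathsf A(u_a+D_a)\|\le C\tau\sqrt R/B^2.$$

*Proof.* Write $u=u_a$, so that $\|u\|^2\le2R\tau^2=2B^6kd\delta^2$. Set $\theta_p=-\langle u,G_p\rangle/\mu$. Then $\sum_p\theta_pG_p=-\mathcal Gu/\mu$, and
$$\sum_p\theta_p^2=\frac{\langle u,\mathcal Gu\rangle}{\mu^2}\le\frac{C\|u\|^2}\mu\le CB^7d.$$
Hence $\Sigma=\{p:|\theta_p|>1\}$ has at most $B^8d$ elements.

We discard these coefficients, in the spirit of the truncation used by Lyubarskii & Vershynin [12]. Let $\theta'_p=\theta_p\mathbf 1_{p\notin\Sigma}$. By soundness (a) and (b),
$$\Big\|\sum_p\theta_p'G_p+\frac{\mathcal Cu}\mu\Big\|=\frac{\|(\mathcal C-\mathcal G+\mathcal G_\Sigma)u\|}\mu\le\frac{2\|u\|}{B^2}.$$
Independent signs $s_p$ with means $\theta'_p$ make the mean of $\|\sum(s_p-\theta_p')G_p\|^2$ at most $\sum\|G_p\|^2$. By soundness (c), some choice of signs thus gives
$$\|D_a+\mathcal Cu/\mu\|\le2\|u\|/B^2+2\sqrt{kR\delta}\le C\tau\sqrt R/B^2.$$

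It remains to bound $\mathsf A(u-\mathcal Cu/\mu)$. Its value at $t$ is
$$\int u(t')\Big[p_t(t'-t)-\frac1\mu\int\mathsf c(t'',t')\,p_t(t''-t)\,dt''\Big]dt'.$$
Recall that $\mathsf c\ge0$ and that $\mathsf c(t'',t')=0$ for $|t''-t'|>C\delta$. By (6.2), the bracket is $O(\delta/\rho^2+B^{-3}/\rho)=O(B^{-2}/\rho)$ for $t'$ in the support of $u$. It vanishes for $|t'-t|>2\rho$. Schur's test gives $\|\mathsf A(u-\mathcal Cu/\mu)\|\le C\|u\|/B^2$. ∎

## 7. Proof of Theorem 1.4

To iterate Proposition 6.3, we need sound teams in every window. We also need the shakes to create little noise. We secure both by following forecasts over $L$ steps.

### 7.1. Oscillations of the word

For $2\le m\le J$, the *$m$-cells* of block $i$ are the intervals between consecutive multiples of $N_iB^{-m}$. The *weight* of an $m$-cell is the squared oscillation of $S_i$ on it, divided by $\rho_m$. Call the word *regular* if, for all $i$ and $m$, any $v\le B^m/2$ consecutive $m$-cells have total weight at most
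$$C\big(v+\ln(kB^m)\big).\tag{7.1}$$

The weights have uniformly bounded exponential moments, by the maximal inequality for random walks. In a run of cells, those of equal parity involve disjoint letters. For large $C$, a given run therefore violates (7.1) with probability at most $(kB^m)^{-3}$. There are at most $kB^{2m}$ runs at level $m$, and each involves a single block. By (2.1), the word is regular with $\mathbb P_{\rm bal}$-probability $1-o(1)$.

Let $\Omega_{i,m}(y)$ be $\varepsilon_m$ times the total weight of the $m$-cells that meet $[y-20R_m,y+20R_m]$. For a regular word, $\Omega_{i,m}\le C(1+\varepsilon_m\ln(kB^m))$. By (5.1), this implies
$$\Omega_{i,m}\le k\ \text{ for all }m,\qquad\Omega_{i,m}\le B\ \text{ for }m\le L+2.\tag{7.2}$$

### 7.2. Forecasts

A *target* is a pair $(m,a)$, where $2\le m\le J$ and $a$ is a window of step $m$. Fix the word, a target, and a legal schedule $x^{(j)}$ with $j\le m$. Let the shakes of steps $j,\dots,m-1$ be random and independent. We define two forecasts, which are averages over these shakes only.

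- For a team $g$, let $U_g$ be the probability that $g$ is not sound in window $a$ of $x^{(m)}$, when no team is selected at steps $j,\dots,m-1$.
- For a cursor $i$, let $Z_i$ be the mean of $\max_\sigma\Omega_{i,m}(x_i^{(m)}(aR_m))$. The maximum is over all signs $\sigma_{i,\cdot}\in\{-1,0,1\}$ at steps $j,\dots,m-1$, legal or not.

Step $l$ displaces time by at most $2\rho_l$. So both forecasts depend only on the restriction of $x^{(j)}$ to the interval of radius $5R_j$ around $aR_m$. For the same reason, only a bounded number of signs of each step matter in $Z_i$.

**Proposition 7.1.** *With $\mathbb P_{\rm bal}$-probability $1-o(1)$, the word is regular and the bounds*
$$\sum_gU_g\le B/10,\qquad\sum_iZ_i\le Bk$$
*hold in both of the following cases:*

- (i) *for $x^{(2)}$ and every target with $m\le L+2$;*
- (ii) *for every target with $m>L+2$ and every legal schedule $x^{(m-L)}$.*

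*Proof.* (i) The bound on $\sum Z_i$ follows from (7.2). Under $\mathbb P$, the $U_g$ are independent, lie in $[0,1]$, and have means at most $1/100$ by Lemma 6.2. Split the teams into two nearly equal families. By Hoeffding's inequality and (2.1), the average of $U_g$ over each family is at most $1/10$, except with $\mathbb P_{\rm bal}$-probability $Ce^{-cB}$. There are only $B^{O(1)}$ targets.

(ii) Set $j=m-L$. We begin with $Z_i$, and we bound the maximum by a sum over the boundedly many relevant sign patterns. Fix one pattern and all the shakes after step $j$. The position $x_i^{(m)}(aR_m)$ then has the form $x_i^{(j)}(w_{j,i}(\pi_{j,i}(s)))$ with $s$ fixed.

This position ranges over an interval of length $C\rho_j$. It falls in any given interval of length $\ell\ge1$ with probability at most $C\ell/\rho_j$. The mean of $\Omega_{i,m}$ is thus at most $CB^{-L}$ times the total weight of $CB^L$ consecutive $m$-cells. By (7.1), we get $Z_i\le C(1+B^{-L}\ln n)\le C$.

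We turn to $U_g$, first for a fixed legal schedule $x^{(j)}$. Fix the shakes after step $j$. For each $i\in g$, they determine the time $s_i$ such that $x_i^{(m)}(aR_m)=x_i^{(j)}(\pi_{j,i}(s_i))$. Choose a node whose coefficient at $s_i$ is at least $1/2$.

For $0\le\nu<Q$, modify the shake of step $j$ as follows. For every $i\in g$, shift the first grid variable of the chosen node cyclically by $\nu n$ grid points. Each of these $Q$ shakes has the law of a random shake. Let $E_\nu$ be the event that $g$ is not sound at the target for the $\nu$-th one. Then $U_g$ is the mean, over the shakes, of $Q^{-1}\sum_\nu\mathbf 1_{E_\nu}$.

For distinct values of $\nu$, the positions $x_i^{(m)}(aR_m)$ are at distance between $c\rho_j/Q$ and $C\rho_j$, and $C\rho_j$ is much smaller than $N_i$. Soundness involves only the letters within $CR_m$ of these positions. Moreover $\rho_j/R_m\ge B^{L-b}\ge kQ$. So, for fixed shakes, the events $E_\nu$ involve disjoint letters and are independent under $\mathbb P$.

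Jensen's inequality and Lemma 6.2 now give $\mathbb E\,e^{QU_g}\le e^{Q/50}$. Therefore
$$\mathbb P(U_g>1/10)\le e^{-2Q/25}.$$

Finally we take a union bound over schedules. The relevant restriction of $x^{(j)}$ is determined by a bounded number of signs and node values for each cursor and each earlier step. It has at most $(Qn)^{CkJ}\le e^{Ck^5}$ possible values, because $J\le\ln n\le k^2$. There are at most $n^2$ choices of target and team. Since $Q=k^6$, the total probability is $o(n^{-1/2})$, and (2.1) concludes. ∎

### 7.3. The induction

We say that a legal schedule $x^{(j)}$ is *good* if $\|F\|_{R_j}\le\tau_j$ and if, for every target $(m,a)$ with $j\le m\le j+L$,
$$\sum_gU_g\le\frac B{10}\Big(1+\frac{j+L-m}L\Big),\qquad\sum_iZ_i\le3^{\,j+L-m}Bk.\tag{7.3}$$

**Proposition 7.2.** *Let $\xi$ be a balanced word satisfying the conclusion of Proposition 7.1. If $x^{(j)}$ is good and $j\le J$, then step $j$ can be performed so that $x^{(j+1)}$ is good.*

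*Proof.* We write $R,\rho,\tau$ for $R_j,\rho_j,\tau_j$, and $I_a=[(a-1)R,(a+1)R]$.

*Steering.* By (7.3) with $m=j$, at most $B/5$ teams fail to be sound in any given window. At most $C$ teams are exhausted there. We can thus select greedily, in each window, a sound team that is not exhausted, while obeying Definition 5.1 (a). We use the signs given by Proposition 6.3.

Windows with overlapping supports use different cursors. So the steered schedule $(x_i^{(j)}\circ w_{j,i})_i$ has sum $\tilde F=\sum_{a\in\mathbb Z}(u_a+D_a)$. Only a bounded number of terms contribute to $\mathsf A\tilde F$ on each $I_a$, whence
$$\|\mathsf A\tilde F\|_{L^2(I_a)}\le C\tau\sqrt R/B^2.\tag{7.4}$$

Consider a target with $j<m\le j+L$. Let $\tilde U_g$ and $\tilde Z_i$ be its forecasts once the steering of step $j$ is fixed as above. We have $\tilde Z_i\le Z_i$, because the maximum is now over fewer patterns. We have $\tilde U_g=U_g$, except for the boundedly many teams selected in windows near $aR_m$. Thus $\sum\tilde U_g\le\sum U_g+C$.

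*Shaking.* Apply a random shake, and let $F^+$, $U_g^+$, $Z_i^+$ refer to the resulting schedule $x^{(j+1)}$. We list three kinds of bad events. Here means are taken over this shake.

First, the $U_g^+$ are independent, lie in $[0,1]$, and have means $\tilde U_g$. By Hoeffding's inequality, their sum exceeds $\sum U_g+B/(10L)$ with probability at most $e^{-cB}$.

Second, the $Z_i^+$ are independent with means $\tilde Z_i$, and they lie in $[0,k]$ by (7.2). By (T3), their sum exceeds $3^{j+1+L-m}Bk$ with probability at most $e^{-B}$.

Third, the difference between $F^+$ and its mean is a sum of independent centred functions $Y_i$, one for each cursor. The value $|Y_i(t)|$ is at most the oscillation of $S_i$ on $x_i^{(j)}([t-2\rho,t+2\rho])$. This interval meets a bounded number of $j$-cells. Integrating, and using Lemma 5.2 (ii), we get
$$\|Y_i\|_{L^2(I_a)}^2\le C\rho R\;\Omega_{i,j}(x_i^{(j)}(aR)).$$
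By (7.3) with $m=j$, these bounds sum to at most $C\rho RBk$. So (T2) with $u=B^{1/4}$ shows that, except with probability $e^{-\sqrt B/2}$,
$$\Big\|\sum_iY_i\Big\|_{L^2(I_a)}\le CB^{3/4}\sqrt{k\rho R}=CB^{-5/4}\tau\sqrt R.\tag{7.5}$$

Each of these bad events depends on the variables of a bounded number of consecutive nodes. Each node is involved in $B^{O(1)}$ events, because $R_j'/R_{j+L}\le B^{O(1)}$. By (T5), there is a shake for which no bad event occurs, and we fix it.

*Verification.* The bounds (7.3) now hold for $x^{(j+1)}$ when $m\le j+L$. For $m=j+1+L$, they are given by Proposition 7.1 (ii).

The grid has mesh at most $1/Q$, and each steered function $f_i\circ w_{j,i}$ is $C$-Lipschitz. So the mean of $F^+$ differs from $\mathsf A\tilde F$ by at most $Ck/Q$ at every point. Together with (7.4) and (7.5), this gives $\|F^+\|_{L^2(I_a)}\le\tau\sqrt R/B$ for all $a$. Every interval of length $R_{j+1}$ lies in some $I_a$, and $R_{j+1}\ge R/B$. Hence $\|F^+\|_{R_{j+1}}\le\tau/\sqrt B=\tau_{j+1}$. ∎

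### 7.4. Conclusion

*Proof of Theorem 1.4.* For the schedule $x^{(2)}$ and $t\in[0,N]$, the value $F(t)$ is a linear combination of the letters with coefficients in $[0,1]$. Under $\mathbb P_{\rm bal}$, distinct letters have covariance $-1/(n-1)$, so $F(t)$ has second moment at most $2n$. By periodicity, $\|F\|_{R_2}^2\le\frac BN\int_0^NF^2$, which has mean at most $2Bn$.

Since $\tau_2^2=B^2n$, Markov's inequality and Proposition 7.1 (i) show that $x^{(2)}$ is good with probability $1-o(1)$. By Proposition 7.2, we then reach a good schedule $x=x^{(J+1)}$.

Write $R=R_{J+1}$ and $\tau=\tau_{J+1}$. As $\rho_{J+1}<B^2$, we have $2\tau\le k$ and $R\tau^2\le k^2$. Let $M=\max|F|$, and suppose $M>2\tau$. The function $F$ is $e^2k$-Lipschitz, so $|F|\ge M/2$ on an interval of length $M/(2e^2k)$. This length is less than $R$, because $\|F\|_R\le\tau$. It follows that $M^3/(8e^2k)\le R\tau^2\le k^2$. In all cases, $M\le4k$.

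Give letter $m$ of block $i$ the unique time $t\in(0,N]$ at which $x_i(t)\equiv m \pmod{N_i}$. Order all the letters by these times, breaking ties arbitrarily. Each prefix meets each block in a cyclic interval, so the width is at most $2k$. The sum of a prefix ending at time $t$ is within $2k$ of $F(t)-F(0)$, so the imbalance is at most $10k$. Lemma 2.2 gives $W(\xi)\le12k+1\le13B^q$, and $2b-1=2q-29$. ∎

## 8. Sums of interval programs: proof of Corollary 1.5

Both reductions below follow the method of [9]. We include them for completeness.

*Proof of (i).* Let $s$ be the total size, and set $D=(n/\Lambda_K)^{1/3}$. We may assume $D\ge1$. A source-to-sink path of a $K$-interval program defines an ordering of width at most $K$, relative to the order of that program. By Theorem 1.3 and (2.1), a given program has a path of imbalance at most $D$ with $\mathbb P_{\rm bal}$-probability at most $C\sqrt n\,e^{-D}$.

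If $Cs\sqrt n\,e^{-D}\ge1$, the claim holds. Otherwise, there is a balanced $\xi$ such that every path of every program visits a vertex $v$ with $|\xi(X_v)|>D$. Group the paths according to the first such vertex. This writes the polynomial as a sum of at most $s$ products $g_vh_v$, where $g_v$ uses the variables of $X_v$ and $h_v$ uses the others.

The coefficient matrices of $g_v$ and $h_v$ have ranks at most $2^{(\#X_v-|\xi(X_v)|)/2}$ and $2^{(n-\#X_v-|\xi(X_v)|)/2}$. Each product thus has rank at most $2^{n/2-D}$, and full rank forces $s\ge2^D$. ∎

*Proof of (ii).* Fix a balanced word. By Theorem 1.2, it has balancing width at most $K$ relative to a uniform random order on $[n]$, with probability at least $1/2$. There are fewer than $2^n$ balanced words. So there are $n$ orders such that each balanced word is served by one of them.

For each of these orders, build a program whose main vertices are the sets of even size that are unions of at most $K$ intervals. Whenever $X$, $X\cup\{i\}$ and $X\cup\{i,j\}$ are distinct unions of at most $K$ intervals, with $\#X$ even, join $X$ to $X\cup\{i,j\}$ by two paths of length two. Label them so that they compute $\alpha(1+z_iz_j)$, with a new parameter $\alpha$. The total size is $n^{2K+O(1)}$.

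Given a balanced $\xi$, set $\alpha=1$ along an ordering of imbalance $1$ in a suitable program, and $\alpha=0$ elsewhere. The sum becomes a product of factors $1+z_iz_j$ with $\xi_i\ne\xi_j$, whose coefficient matrix is invertible. So the determinant associated with $\xi$ is a nonzero polynomial in the parameters. Over an infinite field, some choice of the parameters makes all these determinants nonzero. ∎
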